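# A one-lemma proof of the Abadie–Exel deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie and Exel showed that deforming a Fell bundle over a discrete amenable group by a continuous family of actions gives a continuous field of C\*-algebras. They deduced that an action of $\mathbb R^{2d}$, periodic in $d$ variables, gives a strict deformation quantization. We prove both results in full from one explicit contraction between any two deformed algebras. The argument uses only the definition of the universal norm and Følner's condition. The same contraction shows that the norm of a smooth element is Lipschitz in the deformation parameter.

## 1. Statements and earlier work

### Notation

Let $\mathcal B=(B_t)_{t\in G}$ be a Fell bundle over a discrete group $G$. A *representation* of $\mathcal B$ is a map $\sigma$ into the bounded operators on a Hilbert space that is linear on each fibre and preserves products and adjoints. Since $B_e$ is a C\*-algebra,
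$$\|\sigma(a)\|^2=\|\sigma(a^*a)\|\le\|a\|^2 .$$
Automorphisms of $\mathcal B$ are required to map each fibre onto itself. They are isometric by the same argument.

Let $\ell^1(\mathcal B)$ be the space of sections $f=(f_t)$ with $\|f\|_1=\sum_t\|f_t\|<\infty$, and put $\sigma(f)=\sum_t\sigma(f_t)$. The full cross-sectional algebra $C^*(\mathcal B)$ is the Hausdorff completion of $\ell^1(\mathcal B)$ for $\sup_\sigma\|\sigma(f)\|$.

An action $\alpha$ of $G$ on $\mathcal B$ defines new operations
$$a\times_\alpha b=a\,\alpha_t(b),\qquad a^{*_\alpha}=\alpha_t^{-1}(a^*)\qquad(a\in B_t,\ b\in\mathcal B).$$
These are the rules obeyed by the symbols $au_t$ in a crossed product, so the algebraic axioms of a Fell bundle hold. Submultiplicativity of the norm is clear. Positivity and the C\*-identity follow from $a^{*_\alpha}\times_\alpha a=\alpha_t^{-1}(a^*a)$.

We thus have a Fell bundle $\mathcal B^\alpha$ with the same Banach space $\ell^1(\mathcal B)$ of summable sections. Write $\|f\|_\alpha$ for the norm of $f$ in $C^*(\mathcal B^\alpha)$, so that $\|f\|_\alpha\le\|f\|_1$. For a family of actions $\theta^h$ we write $\times_h$, $*_h$, $\|\cdot\|_h$ and $B^{(h)}=C^*(\mathcal B^{\theta^h})$.

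### The theorems

The main result of Abadie and Exel has two parts. The first is [1, Theorem 3.5], where $I$ is an interval and $\theta^0$ is trivial.

**Theorem A.** *Let $G$ be a discrete amenable group and $I$ a topological space. Let $(\theta^h)_{h\in I}$ be actions of $G$ on $\mathcal B$ such that $h\mapsto\theta^h_s(a)$ is continuous for all $s\in G$ and $a\in\mathcal B$. Then $h\mapsto\|f\|_h$ is continuous for every $f\in\ell^1(\mathcal B)$, and these sections generate a continuous field of C\*-algebras with fibres $B^{(h)}$.*

For the second part, let $B$ be any C\*-algebra. Let $\phi$ be a strongly continuous action of $\mathbb R^d\times\mathbb R^d$ on $B$ that is trivial on $\mathbb Z^d\times\{0\}$. Put $\gamma_x=\phi_{(x,0)}$ and $\theta_y=\phi_{(0,y)}$, with generators $X_1,\dots,X_d$ and $Y_1,\dots,Y_d$ respectively. On the algebra $B^\infty$ of $\phi$-smooth elements define
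$$\{f,g\}=\sum_j\big((X_jf)(Y_jg)-(Y_jf)(X_jg)\big).$$
The spaces
$$B_t=\{b\in B:\gamma_x(b)=e^{2\pi i x\cdot t}b\text{ for all }x\},\qquad t\in\mathbb Z^d,$$
form a Fell bundle $\mathcal B$. We deform it by the actions $\theta^h_t=\theta_{ht}$, $h\in\mathbb R$. The following is [1, 5.5, 5.7 and 5.8].

**Theorem B.** *The family $(B^{(h)})_{h\in\mathbb R}$ is a strict deformation quantization of $B$ in the direction of $\{\cdot,\cdot\}$. Precisely:*

1. *Fourier expansion identifies $B^\infty$ with a dense \*-subalgebra of every $B^{(h)}$. At $h=0$ the product, involution and norm are those of $B$, so $B^{(0)}=B$.*
2. *The $B^{(h)}$ form a continuous field in which every $f\in B^\infty$ is a continuous section.*
3. *For $f,g\in B^\infty$, as $h\to0$,*
$$\Big\|\frac{f\times_hg-fg}{h}-\frac1{2\pi i}\sum_j(X_jf)(Y_jg)\Big\|_h=O(|h|),$$
*and consequently*
$$\Big\|\frac{f\times_hg-g\times_hf-(fg-gf)}{h}-\frac1{2\pi i}\{f,g\}\Big\|_h=O(|h|).$$

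For commutative $B$ these are Rieffel's axioms [13, Definition 1.1], up to the normalization of the bracket.

### Earlier proofs

The substantial point in both theorems is the continuity of the norm. The proof in [1] follows Rieffel's treatment of crossed products [12] and has two separate halves.

- Upper semicontinuity uses an auxiliary bundle with fibres $C_0(I,B_t)$, exactness of the full cross-sectional algebra construction, and a semicontinuity criterion for $C_0(I)$-algebras.
- Lower semicontinuity uses regular representations on varying Hilbert modules, and Exel's theorem [9] that the full and reduced norms agree for amenable groups.

One could instead embed $B^{(h)}$ in $C^*(\mathcal B)\rtimes_{\theta^h}G$ and quote [12], but this moves both halves into the citation. Raeburn [11, Theorem 6.1] proved the analogue for deformations by 2-cocycles, using a Fell bundle over a central extension. Buss and Echterhoff [4, 5] treat both kinds of deformation over locally compact groups, and obtain continuity results through coactions and Landstad duality.

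There are also direct Følner estimates for concrete operator families. Beckus and Takase [2] use them to compare spectra of dynamically defined operators. Latrémolière [10, Lemmas 3.14–3.15] uses Følner multipliers to approximate norms in twisted regular representations by norms of finite compressions, uniformly in the parameter. To reach Theorem A along these lines, one must also identify the universal norm with a concrete one.

### What is new

Lemma 1 below compares the universal norms of two deformations directly. It gives one symmetric inequality, (2), which replaces both semicontinuity arguments. The proof of Theorem A needs no exact sequence, $C_0(I)$-algebra, Hilbert module, coaction or reduced norm.

For $\alpha=\beta$, the lemma is the classical device of tensoring a representation with the regular representation of $G$ and compressing by an almost invariant vector (see [9, 14]). Our addition is to insert the automorphisms $\beta_s\alpha_s^{-1}$, so that the device passes from one deformation to another. This is an elementary counterpart of the fact, underlying [4, 5], that the deformed algebras have the same dual crossed product.

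Section 3 deduces Theorem B. The Taylor estimate there is essentially that of [1], which was already elementary. Section 4, which is not needed for Theorems A and B, strengthens Theorem B(2) to a Lipschitz estimate. No result of [1] is assumed.

## 2. The comparison lemma and Theorem A

**Lemma 1.** *Let $\alpha,\beta$ be actions of a discrete group $G$ on $\mathcal B$, and put $c_s=\beta_s\alpha_s^{-1}$. Let $\xi:G\to[0,\infty)$ be finitely supported with $\sum_s\xi(s)^2=1$. For $f\in\ell^1(\mathcal B)$ define*
$$(Tf)_t=\sum_{s\in G}\xi(s)\,\xi(t^{-1}s)\,c_s(f_t).$$
*Then $\|Tf\|_\beta\le\|f\|_\alpha$. In particular,*
$$\|f\|_\beta-\|f\|_\alpha\le\|f-Tf\|_1. \tag{1}$$

*Proof.* Let $\sigma$ be a representation of $\mathcal B^\beta$ on $H$. For $a\in B_t$ define a bounded operator on $\ell^2(G,H)$ by
$$(\rho(a)\eta)(s)=\sigma(c_s(a))\,\eta(t^{-1}s).$$
The identity $\beta_tc_{t^{-1}s}=c_s\alpha_t$, valid for all $s,t$, gives
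$$c_s(a)\times_\beta c_{t^{-1}s}(b)=c_s(a\times_\alpha b),\qquad c_{ts}(a)^{*_\beta}=c_s(a^{*_\alpha}).$$
The first equation yields $\rho(a)\rho(b)=\rho(a\times_\alpha b)$. Since $(\rho(a)^*\eta)(s)=\sigma(c_{ts}(a))^*\eta(ts)$, the second yields $\rho(a)^*=\rho(a^{*_\alpha})$. So $\rho$ is a representation of $\mathcal B^\alpha$.

The isometry $V:H\to\ell^2(G,H)$ given by $(Vv)(s)=\xi(s)v$ satisfies $V^*\rho(f)V=\sigma(Tf)$. Hence $\|\sigma(Tf)\|\le\|f\|_\alpha$, and we take the supremum over $\sigma$. Inequality (1) follows because $\|\cdot\|_\beta\le\|\cdot\|_1$. ∎

**Proof of Theorem A.** Let $F\subset G$ be finite and nonempty, and take $\xi=|F|^{-1/2}1_F$. Then
$$(Tf)_t=\frac1{|F|}\sum_{s\in F\cap tF}c_s(f_t).$$
The quantity $\|c_s(a)-a\|=\|\alpha_s^{-1}(a)-\beta_s^{-1}(a)\|$ is symmetric in $\alpha$ and $\beta$. Applying (1) in both directions gives
$$\big|\,\|f\|_\alpha-\|f\|_\beta\big|\le\sum_t\frac{|F\setminus tF|}{|F|}\,\|f_t\|+\sum_t\max_{s\in F}\big\|\alpha_s^{-1}(f_t)-\beta_s^{-1}(f_t)\big\|. \tag{2}$$

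Suppose $f$ is finitely supported, and take $\alpha=\theta^h$, $\beta=\theta^{h_0}$. By Følner's condition, $F$ can be chosen to make the first sum arbitrarily small. With $F$ fixed, the second sum tends to $0$ as $h\to h_0$. So $h\mapsto\|f\|_h$ is continuous. For general $f\in\ell^1(\mathcal B)$ this function is a uniform limit of such functions, because $\|\cdot\|_h\le\|\cdot\|_1$.

The statement about fields is now formal. A \*-algebra of sections with continuous norm functions and dense values in each fibre generates a continuous field of C\*-algebras by local uniform approximation [8, 10.2.3 and §10.3]. We apply this to $C(I,\ell^1(\mathcal B))$.

Its values are dense in each fibre. Its norm functions are continuous, by what we just proved and $\|\cdot\|_h\le\|\cdot\|_1$. For finitely supported $f,g$, the maps $h\mapsto f\times_hg$ and $h\mapsto f^{*_h}$ are $\ell^1$-continuous by hypothesis. The bounds $\|f\times_hg\|_1\le\|f\|_1\|g\|_1$ and $\|f^{*_h}\|_1=\|f\|_1$ then make both operations jointly continuous in $h$ and $f,g\in\ell^1(\mathcal B)$. So $C(I,\ell^1(\mathcal B))$ is a \*-algebra.

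Finally, each of its elements is approximated to any accuracy, near any given point, by a constant finitely supported section. These sections therefore generate the same field. ∎

## 3. Proof of Theorem B

For $y\in\mathbb R^d$ write $|y|=\max_j|y_j|$. An undecorated norm of an element of $B$ is its norm in $B$.

**Smooth elements.** For $f\in B$ let
$$f_t=\int_{\mathbb T^d}e^{-2\pi ix\cdot t}\gamma_x(f)\,dx\in B_t .$$
The map $f\mapsto f_t$ is contractive and commutes with $\phi$. The coefficients determine $f$, as one sees by applying linear functionals and uniqueness for scalar Fourier series. So summation identifies the undeformed \*-algebra $\ell^1(\mathcal B)$ with the elements of $B$ whose coefficients are absolutely summable.

If $f$ is smooth, then so is each $f_t$, and
$$(X_jf)_t=2\pi i\,t_jf_t,\qquad (Y_jf)_t=Y_jf_t .$$
Every derivative of $f$ has bounded coefficients. It follows that
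$$\sum_t(1+|t|)^k\,\|Y^mf_t\|<\infty\quad\text{for all }k\ge0\text{ and all multi-indices }m. \tag{3}$$
Conversely, if elements $f_t\in B_t\cap B^\infty$ satisfy (3), their sum is smooth by termwise differentiation.

The operations $\times_h$ and $*_h$ preserve (3). Indeed, the $Y_j$ are \*-derivations commuting with the isometries $\theta_y$, and $1+|s+t|\le(1+|s|)(1+|t|)$. Thus $B^\infty$ is a \*-subalgebra of $\ell^1(\mathcal B)$ for every $h$. Mollifying with $\phi$ preserves each $B_t$, so $B^\infty$ is dense in $\ell^1(\mathcal B)$ as well as in $B$.

**Injectivity.** Represent $B$ faithfully on a Hilbert space $K$. In the proof of Lemma 1, take $\alpha=\theta^h$, let $\beta$ be trivial, and let $\sigma$ be this representation. Then
$$(\rho(f)\eta)(0)=\sum_tf_t\,\eta(-t).$$
Each $f_t$ is therefore a matrix entry of $\rho(f)$, and $\|f_t\|\le\|f\|_h$. So $\ell^1(\mathcal B)$ embeds in $B^{(h)}$.

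**The norm at $h=0$.** The equality $\|f\|_0=\|f\|$ for $f\in\ell^1(\mathcal B)$ is standard, but we include a proof. The representation on $K$ gives $\|f\|\le\|f\|_0$.

For the converse, let $F\subset\mathbb Z^d$ be a finite cube. The matrix $M=(f_{r-s})_{r,s\in F}$ is the compression, to the Fourier modes in $F$, of multiplication by $x\mapsto\gamma_x(f)$ on $L^2(\mathbb T^d,K)$. Hence $\|M\|\le\|f\|$.

The matrices whose $(r,s)$ entry lies in $B_{r-s}$ form a C\*-subalgebra of $M_F(B)$. Any representation $\sigma$ of $\mathcal B$, applied entrywise, is a \*-homomorphism on this subalgebra, and so is contractive. Compressing $\sigma(M)$ to the constant vectors gives
$$\Big\|\sum_t\frac{|F\cap(t+F)|}{|F|}\,\sigma(f_t)\Big\|\le\|f\|.$$
Letting the cube grow yields $\|\sigma(f)\|\le\|f\|$. This completes part 1.

**Continuity.** Part 2 is Theorem A for $G=\mathbb Z^d$.

**The first-order term.** For $b\in B^\infty$ put
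$$p_1(b)=\sum_j\|Y_jb\|,\qquad p_2(b)=\sum_{j,k}\|Y_jY_kb\|.$$
Since $\theta$ is isometric, Taylor's formula gives
$$\Big\|\theta_y(b)-b-\sum_jy_jY_jb\Big\|\le\tfrac12|y|^2p_2(b). \tag{4}$$
For $f,g\in B^\infty$ we have, in $\ell^1(\mathcal B)$,
$$f\times_hg-fg-\frac h{2\pi i}\sum_j(X_jf)(Y_jg)=\sum_{t,s}f_t\Big(\theta_{ht}(g_s)-g_s-h\sum_jt_jY_jg_s\Big).$$
By (4), the $\ell^1$-norm of the right side is at most
$$\frac{h^2}2\Big(\sum_t|t|^2\|f_t\|\Big)\Big(\sum_sp_2(g_s)\Big),$$
and both sums are finite by (3). Dividing by $|h|$ and using $\|\cdot\|_h\le\|\cdot\|_1$ proves the first estimate of part 3. Interchanging $f$ and $g$ and subtracting proves the second. ∎

## 4. A complement: the norm is Lipschitz

A better choice of $\xi$ gives more than continuity. For rotation algebras, Lipschitz continuity of spectral edges is due to Bellissard [3]. Cornean [6] and Cornean–Purice [7] proved related results for magnetic operators, and the idea of localizing at scale $|h-h'|^{-1/2}$ comes from that subject. Here $B$ and $\phi$ are arbitrary.

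**Theorem C.** *In the setting of Theorem B, for all $f\in B^\infty$ and $h,h'\in\mathbb R$,*
$$\big|\,\|f\|_h-\|f\|_{h'}\big|\le|h-h'|\sum_t\Big(\frac{\pi^2d^2}{4}|t|^2\|f_t\|+\frac12|t|\,p_1(f_t)+\frac12p_2(f_t)\Big),$$
*and the sum is finite.*

*Proof.* Finiteness follows from (3). Let $\varepsilon=h'-h\ne0$ and $N=\lceil|\varepsilon|^{-1/2}\rceil$. Define
$$u(n)=N^{-1/2}\cos\frac{\pi n}{2N}\quad(|n|<N),\qquad u(n)=0\quad(|n|\ge N).$$
This is an even, nonnegative unit vector in $\ell^2(\mathbb Z)$. At most $2N$ of the differences $u(n)-u(n-1)$ are nonzero, and each has modulus at most $\pi/(2N^{3/2})$. Therefore $\|u-u(\cdot-1)\|_2\le\pi/(\sqrt2N)$.

Apply Lemma 1 with $\alpha=\theta^h$, $\beta=\theta^{h'}$ and $\xi(s)=\prod_ju(s_j)$. Then
$$(Tf)_t=\sum_sw_t(s)\,\theta_{\varepsilon s}(f_t),\qquad w_t(s)=\xi(s)\xi(s-t).$$
The weights $w_t$ are nonnegative and vanish unless $|s|\le N-1$. Translation by $t$ consists of at most $d|t|$ unit steps, so their total mass $m_t$ satisfies
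$$0\le1-m_t=\tfrac12\|\xi-\xi(\cdot-t)\|_2^2\le\frac{\pi^2d^2|t|^2}{4N^2}.$$
Since $\xi$ is even, $w_t(t-s)=w_t(s)$, and hence $\sum_sw_t(s)\,s=m_t\,t/2$. Expanding $\theta_{\varepsilon s}(f_t)$ by (4) now gives
$$\|(Tf)_t-f_t\|\le\frac{\pi^2d^2|t|^2}{4N^2}\|f_t\|+\frac{|\varepsilon|\,|t|}2\,p_1(f_t)+\frac{\varepsilon^2(N-1)^2}2\,p_2(f_t).$$
Both $N^{-2}$ and $\varepsilon^2(N-1)^2$ are at most $|\varepsilon|$. Sum over $t$, apply (1), and interchange $h$ and $h'$. ∎

**The norm need not be differentiable.** Let $B=C(\mathbb T,M_2)$, with coordinate function $z$ and with $\gamma$ acting by translation. Let $\theta_y$ be conjugation by
$$R_y=\begin{pmatrix}\cos y&-\sin y\\ \sin y&\cos y\end{pmatrix}.$$
The map $az^n\mapsto aR_{hn}z^n$ is an isomorphism of Fell bundles $\mathcal B^{\theta^h}\to\mathcal B$. It sends the smooth element $f=e_{11}+e_{12}z$ to the matrix whose only nonzero row is $(1+z\sin h,\ z\cos h)$. Thus
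$$\|f\|_h=\sqrt{2+2|\sin h|},$$
which is not differentiable at $h=0$.
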